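\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma]{natbib}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{\underline{p}}

\title{\huge A Ceiling for the Greenhouse:\\ \LARGE A Short Proof of Optimal Warning and Comfort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A patient who dreads bad news may refuse a useful test. \citet{chen} shows that his doctor should warn him before the test if the worst prognosis would lead him to take it, and should otherwise promise comforting information after it. I give a short, self-contained proof of this theorem. Any nondecreasing line that lies above two of the patient's payoff functions bounds the probability of treatment under every policy. A horizontal line establishes the optimality of warning, and a tangent line establishes the optimality of comfort. The proof needs no reduction to binary signals, no solution of the post-test problem, and no concavification. It gives formulas for the thresholds of the comfort policy, and it extends to the case in which the patient can decline the consultation.
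\end{abstract}

\begin{flushright}
\textit{``Where ignorance is bliss, 'tis folly to be wise.''}\\
--- Thomas Gray, \textit{Ode on a Distant Prospect of Eton College}
\end{flushright}

\section{Introduction}

The news that persuades a sick person to accept treatment can also be the news he stays home to avoid. A doctor who wants him treated must therefore decide both what to tell him and when. \citet{chen} models this as a two-stage persuasion problem. The doctor commits to one signal about the untreated prognosis before the patient decides on a test, and to another before he decides on treatment.

Chen's main result, his Proposition~1, divides patients into two kinds. If a patient who is certain of the worst prognosis would take the test, the doctor does best with \textit{warning-in-advance}, which delivers all information before the test. If he would refuse, she does best with \textit{committed comfort}. She first steers his belief into an intermediate interval, and then promises a reassuring signal after a bad diagnosis. Chen calls such a promise an \textit{information greenhouse}.

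The original proof proceeds by backward induction. It sorts interim beliefs by which signals can induce testing, reduces the post-test problem to binary signals, and ranks those signals by differentiating along the binding testing constraint. This yields a continuation value defined piecewise. For the first kind of patient, that value is compared with the candidate policy on four regions. For the second, it is shown to be concave on an interval by differentiating an implicitly defined posterior twice, and is then concavified.

This paper replaces the induction with one inequality, Lemma~\ref{lem:ceiling}. A patient who anticipates treatment receives a fixed payoff, and the doctor must still deliver his outside option on average. A line above his untreated payoffs limits how much she can deliver when he is not treated, and so limits how often he can be treated. Because the limit is affine in the belief, it survives averaging over any pre-test signal. It remains only to choose a line at which the candidate policy meets the limit. The calculus required is two first-order conditions and the derivative of one explicit quotient.

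The argument proves the theorem for all priors and all policies under Chen's assumptions. It also locates the thresholds of committed comfort, which the original proof obtains as endpoints of the contact set of a concave envelope. With a different outside option, the same argument proves Chen's result on voluntary consultation, his Proposition~4.

\subsection{Literature}

The closest work is \citet{chen}. The model, the policies, the use of full disclosure to discourage refusal, and both characterizations are his, and I know of no proofs of them other than his. My contribution is the proof and the threshold formulas for committed comfort.

The model belongs to the literature on anticipatory utility \citep{caplin,koszegi}. Within it, \citet{lipnowski} and \citet{schweizer} study disclosure to a receiver who cares about his own beliefs. Outside it, \citet{rosar} designs a test that an agent may decline, and \citet{ely} use promised information to reward earlier effort.

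The method is weak duality. Certifying a signal by an affine function above the payoff is the dual form of the concavification in \citet{kamenica}. Duality for persuasion is developed by \citet{kolotilin}, \citet{martini} and \citet{dworczak}, and Lagrangian methods for side constraints by \citet{letreust} and \citet{doval}. I borrow the idea of a certificate from these papers but use none of their theorems. What is specific to this problem is that a single explicit line accounts for both stages of disclosure and for the testing constraints at all interim beliefs.

\bigskip
Section~\ref{sec:model} restates the model. Section~\ref{sec:testing} proves the inequality and states the main result. Section~\ref{sec:consultation} treats voluntary consultation, and Section~\ref{sec:conclusion} closes. The two propositions are proved in the appendix.

\section{The Model}
\label{sec:model}

The setting is that of \citet{chen}, and I keep his notation where possible.

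\subsection{Economic Environment}

\textbf{Health and treatment.} A patient (he) is free of disease with probability $\alpha\in(0,1)$, in which case he ends up healthy. If sick, he ends up healthy with probability $\bar p$ when treated and with probability $\up\in\{\up_L,\up_H\}$ when untreated, where $0\le\up_L<\up_H<\bar p\le1$. Treatment costs him $c$. It is available only after a free test, which publicly reveals whether he is sick.

The prognosis $\up$ is unknown and independent of sickness. A belief $\mu$ is the probability of $\up_H$, the prior is $\mu_0\in(0,1)$, and $\up(\mu)=\mu\up_H+(1-\mu)\up_L$. The solution $\mu_e$ of $\up(\mu_e)=\bar p-c$ is assumed to lie in $(0,1)$. A patient diagnosed as sick accepts treatment exactly when his belief is at most $\mu_e$.

\textbf{Information policies.} A signal at belief $\mu$ is a distribution of posteriors on $[0,1]$ with mean $\mu$. A signal with at most two posteriors is denoted by its support, so $\{\mu\}$ is no disclosure and $\{0,1\}$ is full disclosure. The doctor (she) commits to a policy $\langle\tau_0,\tau_1^1,\tau_1^0\rangle$. The \textit{ex ante} signal $\tau_0$ moves the belief from $\mu_0$ to $\mu_1$, and the patient then decides on the test. An \textit{interim} signal next moves the belief from $\mu_1$ to $\mu_2$. It is $\tau_1^1(\cdot\mid\mu_1)$ after a diagnosis of sickness and $\tau_1^0(\cdot\mid\mu_1)$ after a refusal. The treatment decision comes last.

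\subsection{Preferences}

The patient evaluates his anticipated health probability, net of any treatment cost, through a function $\phi$. This function is continuously differentiable, strictly increasing and strictly concave, with $\phi(1)=1$. Seen from before the diagnosis, his payoffs at final belief $\mu$ are
\begin{align*}
T&=\alpha+(1-\alpha)\phi(\bar p-c) &&\text{if tested, and treated when sick,}\\
W(\mu)&=\alpha+(1-\alpha)\phi(\up(\mu)) &&\text{if tested, and not treated,}\\
V_0(\mu)&=\phi\bigl(\alpha+(1-\alpha)\up(\mu)\bigr) &&\text{if not tested.}
\end{align*}
His payoff from testing is thus $V(\mu)=\max\{T,W(\mu)\}$, and $V(0)=T=W(\mu_e)$. Both $W$ and $V_0$ are strictly increasing and strictly concave, and Jensen's inequality gives $W<V_0$ on $[0,1]$. Ties are broken in the doctor's favor.

The doctor maximizes the probability that the patient ends up healthy. Only a sick patient's outcome depends on her policy, so all probabilities and expectations below are conditional on sickness. By independence, $\E\mu_1=\E\mu_2=\mu_0$. Let $e\in\{0,1\}$ indicate treatment, and let $t=\E e$ be the \textit{treatment probability}. Her objective is
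\begin{equation}
\label{eq:health}
H=t\bar p+\E\bigl[(1-e)\up(\mu_2)\bigr]=\up(\mu_0)+\E\bigl[e\,(\bar p-\up(\mu_2))\bigr].
\end{equation}

\section{Optimal Persuasion under Voluntary Testing}
\label{sec:testing}

In this section the patient always hears the ex ante signal and is free to refuse the test.

\subsection{Incentive Constraints}

Let $\bar V_0(\mu)=(1-\mu)V_0(0)+\mu V_0(1)$ be the chord of $V_0$. It is affine and strictly increasing, and $\bar V_0\le V_0$. Refusing at $\mu_1$ is therefore worth at least $\bar V_0(\mu_1)$ under any policy, and the patient takes the test only if
\begin{equation}
\label{eq:testing}
\int V(\mu_2)\,\tau_1^1(d\mu_2\mid\mu_1)\ge\bar V_0(\mu_1).
\end{equation}
If refusal is followed by full disclosure, it is worth exactly $\bar V_0(\mu_1)$, and \eqref{eq:testing} also suffices for testing to be a best response. As in Chen's paper, the two policies defined next answer refusal in this way.

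\subsection{Main Result: Warning-in-Advance and Committed Comfort}

\begin{definition}[Warning-in-advance]
A policy is \textit{warning-in-advance} with threshold $\mu^*$ if $\tau_0=\{\mu_0\}$ for $\mu_0\le\mu^*$, $\tau_0=\{\mu^*,1\}$ for $\mu_0>\mu^*$, and nothing is disclosed after the test.
\end{definition}

\begin{definition}[Committed comfort]
\label{def:comfort}
A policy is \textit{committed comfort} with thresholds $\mu^L\le\mu^H$ if it has two properties. First, $\tau_0$ is $\{0,\mu^L\}$, $\{\mu_0\}$ or $\{\mu^H,1\}$ according as $\mu_0$ lies below, in or above $[\mu^L,\mu^H]$. Second, at each $\mu_1\in[\mu^L,\mu^H]$ a diagnosis of sickness is followed by an informative signal of the form $\{0,x\}$.
\end{definition}

Chen calls the patient \textit{fear-reactive} if $V(0)\ge\bar V_0(0)$ and \textit{fear-avoidant} otherwise. To state the thresholds, put
\[
d=\bar V_0(0)-T,\qquad S(x)=W(x)-\bar V_0(x).
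\]
Relative to refusal, a tested patient loses $d$ when he is treated at belief $0$, and gains $S(x)$ when he goes untreated at belief $x$.

\begin{proposition}[Chen's Proposition 1, with explicit thresholds]
\label{prop:main}
\leavevmode
\begin{itemize}
\item If $V(0)\ge\bar V_0(0)$, warning-in-advance is optimal, with threshold
\[
\mu^*=\max\{\mu\in[0,\mu_e]:\bar V_0(\mu)\le T\}.
\]
\item If $V(0)<\bar V_0(0)$, committed comfort is optimal. When $S\le0$ everywhere, no policy induces treatment and every policy is optimal. Otherwise, optimal thresholds are
\begin{equation}
\label{eq:thresholds}
\mu^L=\frac{d\,x^L}{d+S(x^L)}<\mu^H=\frac{d\,x^H}{d+S(x^H)},
\end{equation}
where $x^L$ maximizes $S(x)/x$ and $x^H$ maximizes $S(x)/(1-x)$ on $(0,1)$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:main}, which uses only the two lemmas below.
\end{proof}

Chen states the second part under the hypothesis that testing can be induced. The statement above covers that case and its complement.

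\subsection{How a Line Bounds Every Policy}

The first lemma says when it is enough to maximize the treatment probability.

\begin{lemma}[From treatment to health]
\label{lem:health}
Suppose a policy maximizes $t$ within some class of policies. It also maximizes $H$ within that class if either \textup{(a)} the patient goes untreated only at $\mu_2=1$, or \textup{(b)} he is treated only at $\mu_2=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:health}, every policy satisfies $H\le t\bar p+(1-t)\up_H$ and $H\le\up(\mu_0)+t(\bar p-\up_L)$. Both bounds increase with $t$. The first is an equality under (a), and the second under (b).
\end{proof}

Call a function $A$ on $[0,1]$ a \textit{ceiling} if it is affine and nondecreasing, with $A\ge W$ and $A\ge\bar V_0$.

\begin{lemma}[Ceiling inequality]
\label{lem:ceiling}
For every ceiling $A$ and every policy,
\begin{equation}
\label{eq:ceiling}
t\,\bigl(A(0)-T\bigr)\le A(\mu_0)-\bar V_0(\mu_0).
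\end{equation}
\end{lemma}
\begin{proof}
Let $t_1$ be the treatment probability conditional on $\mu_1$ and on the testing decision. Since $A-\bar V_0$ is affine and $\E\mu_1=\mu_0$, it suffices to show that
\[
t_1\bigl(A(0)-T\bigr)\le A(\mu_1)-\bar V_0(\mu_1).
\]
If the patient refuses, then $t_1=0$ and this follows from $A\ge\bar V_0$. If he takes the test, then
\[
V(\mu_2)\le A(\mu_2)-e\,\bigl(A(0)-T\bigr),
\]
because this reads $W(\mu_2)\le A(\mu_2)$ when $e=0$ and $A(0)\le A(\mu_2)$ when $e=1$. Integrate against $\tau_1^1(\cdot\mid\mu_1)$ and apply \eqref{eq:testing}.
\end{proof}

For a fear-reactive patient, the useful ceiling is the constant $\bar V_0(1)$. For a fear-avoidant patient, it is the tangent to $W$ at the reassuring posterior $x$. After subtracting $\bar V_0$, this becomes a tangent to $S$ that must be nonnegative on $[0,1]$. Figure~\ref{fig:tangents} shows the two extreme such tangents. One vanishes at $0$, so for low priors the doctor can reveal the bad prognosis before the test without creating slack in \eqref{eq:ceiling}. The other vanishes at $1$, so for high priors she can reveal the good one. The tangents in between serve the intermediate priors. These are the three cases of Definition~\ref{def:comfort}.

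\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9cm,y=0.3cm,font=\small]
\draw[->] (0,0)--(1.1,0) node[right] {$x$};
\draw[->] (0,-9.5)--(0,7);
\draw[thick,domain=0:1,samples=60] plot(\x,{-9+44*\x-36*\x*\x});
\draw[dashed] (0,0)--(0.78,6.24);
\draw[dashed] (1,0)--(0.6,6.4);
\draw[dotted] (0.5,4)--(0.5,0) node[below] {$x^L$};
\draw[dotted] (0.8333,2.6667)--(0.8333,0) node[below] {$x^H$};
\fill (0.5,4) circle (1.5pt);
\fill (0.8333,2.6667) circle (1.5pt);
\node[left] at (0,0) {$0$};
\node[above right] at (1,0) {$1$};
\node[right] at (0.11,-5) {$S(x)$};
\end{tikzpicture}
\caption{The extreme tangents for $\phi(v)=1-(1-v)^2$, $\alpha=1/9$, $\protect\underline{p}_L=0$ and $\protect\underline{p}_H=2/3$. Here $x^L=1/2$ and $x^H=5/6$. If $\bar p-c=1/27$, the thresholds are $\mu^L=7/32$ and $\mu^H=35/78$.}
\label{fig:tangents}
\end{figure}

\section{Voluntary Consultation}
\label{sec:consultation}

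Suppose now that the patient can decline to hear any signal and keep $V_0(\mu_0)$. Call a policy \textit{acceptable} if it gives him at least this much in expectation. The doctor must choose an acceptable policy.

Let $B_x$ be the tangent line to $V_0$ at $x$. Its intercept $B_x(0)$ is continuous in $x$, and strictly increasing by strict concavity. For a fear-reactive patient we have $V_0(0)\le T<V_0(\mu_e)$, so we may define $\mu_{\mathcal N}\in[0,\mu_e)$ and $\mu_{\mathcal V}$ by
\[
V_0(\mu_{\mathcal N})=T,\qquad \mu_{\mathcal V}=\max\{x\in[0,1]:B_x(0)\le T\}.
\]
Following Chen, let $s(x)=(V_0(x)-T)/x$. Since $x^2s'(x)=T-B_x(0)$, the function $s$ rises strictly up to $\mu_{\mathcal V}$ and falls strictly after it. Full ex ante disclosure gives the patient $(1-\mu_0)T+\mu_0V_0(1)$, so it is acceptable exactly when $s(\mu_0)\le s(1)$.

\begin{proposition}[Chen's Proposition 4]
\label{prop:consultation}
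An acceptable policy can induce testing if and only if the patient is fear-reactive and $\mu_0<\mu_{\mathcal V}$. In that case it is optimal to make no interim disclosure and to choose $\tau_0$ as follows.
\begin{itemize}
\item[\textup{(i)}] If $\mu_0\le\mu_{\mathcal N}$, then $\tau_0=\{\mu_0\}$.
\item[\textup{(ii)}] If $\mu_0>\mu_{\mathcal N}$ and $s(\mu_0)\le s(1)$, then $\tau_0=\{y,1\}$, where
\[
y=1-(1-\mu_0)\frac{V_0(1)-T}{V_0(1)-V_0(\mu_0)}.
\]
\item[\textup{(iii)}] If $\mu_0>\mu_{\mathcal N}$ and $s(\mu_0)>s(1)$, then $\tau_0=\{0,h\}$, where $h$ is the unique point of $(\mu_{\mathcal V},1)$ with $s(h)=s(\mu_0)$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:consultation}.
\end{proof}

The policy in (iii) is Chen's \textit{precautionary comfort}. Once again a horizontal line certifies warning and a tangent certifies comfort.

\section{Conclusion}
\label{sec:conclusion}

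Warning and comfort are equality cases of the same bound on the probability of treatment. Since the bound is affine in the belief, the two stages of disclosure need not be optimized one after the other. The argument does not describe the best post-test signal at interim beliefs that the optimal policy never reaches. That is a separate result, Proposition~2 of \citet{chen}, and the main theorem can be proved without it.

\appendix
\part*{Appendix}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:main}}
\label{app:main}

\noindent\textbf{Step 1:} The fear-reactive patient.

\medskip
The threshold $\mu^*$ exists because $\bar V_0(0)\le T$. At any $\mu_1\le\mu^*$, no disclosure satisfies \eqref{eq:testing} and leads to treatment. If $\mu_0\le\mu^*$, warning-in-advance therefore attains the largest possible value $H=\bar p$.

If $\mu_0>\mu^*$, it attains $t=(1-\mu_0)/(1-\mu^*)$ and leaves the patient untreated only at belief $1$. By Lemma~\ref{lem:health}(a), it suffices to show that every policy satisfies
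\[
t\,(1-\mu^*)\le1-\mu_0.
\]
If $\mu^*=\mu_e$, take expectations in $e(1-\mu_e)\le1-\mu_2$. If $\mu^*<\mu_e$, then $T=\bar V_0(\mu^*)$. The constant $\bar V_0(1)=V_0(1)$ is a ceiling, so Lemma~\ref{lem:ceiling} gives
\[
t\,\bigl(\bar V_0(1)-\bar V_0(\mu^*)\bigr)\le\bar V_0(1)-\bar V_0(\mu_0).
\]
Dividing by the slope of $\bar V_0$ proves the claim.

\bigskip
\noindent\textbf{Step 2:} Ceilings for the fear-avoidant patient.

\medskip
Now $d>0$. If $S\le0$ everywhere, then $\bar V_0$ is itself a ceiling and \eqref{eq:ceiling} reads $td\le0$. Every policy then has $t=0$ and $H=\up(\mu_0)$, so every policy is optimal.

Assume instead that $S$ is positive somewhere. It is strictly concave, and negative at $0$ and $1$. Hence the maximizers $x^L$ and $x^H$ exist in $(0,1)$, and $S$ is positive at both. Write $\ell_x(\mu)=S(x)+S'(x)(\mu-x)$ for the tangent to $S$ at $x$. The two first-order conditions are
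\begin{equation}
\label{eq:foc}
\ell_{x^L}(0)=0,\qquad \ell_{x^H}(1)=0.
\end{equation}
They give $S'(x^L)>0>S'(x^H)$, so $x^L<x^H$. For $x\in[x^L,x^H]$, concavity gives $S(x)>0$ and
\begin{align*}
\ell_x(0)&=\ell_x(x^L)-x^LS'(x)\ge S(x^L)-x^LS'(x^L)=0,\\
\ell_x(1)&=\ell_x(x^H)+(1-x^H)S'(x)\ge S(x^H)+(1-x^H)S'(x^H)=0.
\end{align*}
Thus $\bar V_0+\ell_x\ge\bar V_0$ on $[0,1]$. The line $\bar V_0+\ell_x$ is also the tangent at $x$ to the increasing concave function $W$, so it is a ceiling. By Lemma~\ref{lem:ceiling}, every policy satisfies
\begin{equation}
\label{eq:bound}
t\le\frac{\ell_x(\mu_0)}{d+\ell_x(0)}\qquad\text{for all }x\in[x^L,x^H].
\end{equation}

\bigskip
\noindent\textbf{Step 3:} Committed comfort attains the bound.

\medskip
For $x\in[x^L,x^H]$, define
\[
q(x)=\frac{S(x)}{d+S(x)}\in(0,1),\qquad m(x)=(1-q(x))\,x=\frac{d\,x}{d+S(x)}.
\]
Suppose the doctor promises $\{0,x\}$ after a diagnosis of sickness at interim belief $m(x)$. This signal puts probability $q(x)$ on $0$. Since $W(x)>\bar V_0(x)>T$, the patient declines treatment at $x$ and accepts it at $0$. The two sides of \eqref{eq:testing} differ by
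\begin{equation}
\label{eq:indifference}
(1-q(x))\,S(x)-q(x)\,d=0,
\end{equation}
so he takes the test.

We have $m'(x)=d\,(d+\ell_x(0))/(d+S(x))^2>0$. Hence $m$ is an increasing bijection from $[x^L,x^H]$ onto the interval $[\mu^L,\mu^H]$ in \eqref{eq:thresholds}. The signals just described, with $\tau_0$ as in Definition~\ref{def:comfort}, therefore form a committed-comfort policy.

Given $\mu_0$, choose $x$ so that $m(x)$ is the point of $[\mu^L,\mu^H]$ nearest to $\mu_0$. Let $\lambda$ be the probability that $\tau_0$ assigns to $m(x)$, and write $q=q(x)$. If $\tau_0$ has a second posterior, then either it is $0$ and $x=x^L$, or it is $1$ and $x=x^H$. At that posterior $\ell_x$ vanishes, by \eqref{eq:foc}, and the patient refuses the test, because $V<\bar V_0$ at both $0$ and $1$. Thus the policy has $t=\lambda q$, and \eqref{eq:indifference} gives
\[
\ell_x(\mu_0)=\lambda\,\ell_x(m(x))=\lambda\bigl[q\,\ell_x(0)+(1-q)S(x)\bigr]=\lambda q\,\bigl(\ell_x(0)+d\bigr).
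\]
The policy attains \eqref{eq:bound} and so maximizes $t$. Treatment occurs only at belief $0$, so the policy is optimal by Lemma~\ref{lem:health}(b). \qed

\subsection{Proof of Proposition \ref{prop:consultation}}
\label{app:consultation}

\noindent\textbf{Step 1:} The ceiling inequality with the new outside option.

\medskip
Let $u$ equal $T$, $W(\mu_2)$ or $V_0(\mu_2)$ according as the patient is treated, tested but untreated, or untested. A policy is acceptable when $\E u\ge V_0(\mu_0)$. For any nondecreasing affine $A\ge V_0$, the inequality $W<V_0$ gives
\begin{equation}
\label{eq:pointwise}
u\le A(\mu_2)-e\,\bigl(A(0)-T\bigr).
\end{equation}
Every acceptable policy therefore satisfies
\begin{equation}
\label{eq:ceiling2}
t\,\bigl(A(0)-T\bigr)\le A(\mu_0)-V_0(\mu_0).
\end{equation}

\bigskip
\noindent\textbf{Step 2:} When testing cannot be induced.

\medskip
Suppose the patient is fear-avoidant, or is fear-reactive with $\mu_0\ge\mu_{\mathcal V}$. In either case $A=B_{\mu_0}$ has $A(0)\ge T$, so $u\le A(\mu_2)$ by \eqref{eq:pointwise}. Since $\E A(\mu_2)=V_0(\mu_0)$, acceptability forces $u=A(\mu_2)$ almost surely. The line $A$ is strictly increasing, lies strictly above $W$, and meets $V_0$ only at $\mu_0$. Hence the patient is almost surely either treated with $\mu_2=0$ or untested with $\mu_2=\mu_0$. The first event has probability zero, because $\E\mu_2=\mu_0>0$.

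\bigskip
\noindent\textbf{Step 3:} Optimality in the remaining cases.

\medskip
Without interim disclosure, the patient is tested and treated at beliefs up to $\mu_{\mathcal N}$. At higher beliefs he refuses, since there $V_0>\max\{T,W\}$. In case (i), no disclosure is thus acceptable and attains $H=\bar p$.

In cases (ii) and (iii), write the proposed signal as $\{y,x\}$. The case conditions give $0\le y<\mu_0<x\le1$. If $q\in(0,1)$ is the probability of $y$, the equation defining the signal rearranges to
\begin{equation}
\label{eq:binding}
qT+(1-q)V_0(x)=V_0(\mu_0).
\end{equation}
Concavity of $V_0$ then gives $V_0(y)\le T$, so $y\le\mu_{\mathcal N}<x$. The policy therefore has $t=q$, and it is acceptable by \eqref{eq:binding}.

Take $A\equiv V_0(1)$ in case (ii) and $A=B_h$ in case (iii). In both cases $A(y)=A(0)>T$ and $A(x)=V_0(x)$. Subtracting \eqref{eq:binding} from $A(\mu_0)=qA(y)+(1-q)A(x)$ gives
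\[
A(\mu_0)-V_0(\mu_0)=q\,\bigl(A(0)-T\bigr).
\]
By \eqref{eq:ceiling2}, every acceptable policy has $t\le q$. Optimality follows from Lemma~\ref{lem:health}(a) in case (ii) and from Lemma~\ref{lem:health}(b) in case (iii). \qed

\end{document}
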